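\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amssymb,amsmath,xspace}
\newcommand{\TDS}{\textsf{TDS}\xspace}
\newcommand{\GTDS}{\textsf{GTDS}\xspace}
\newcommand{\CGTDS}{\textsf{CGTDS}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Paragraph}[1]{\subsection*{#1}}
\hideLIPIcs
\nolinenumbers

\title{The Target Discounted-Sum Problem with Many Weights and Regular Constraints}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{Discounted sums, $\beta$-expansions, B\"uchi automata, Self-similar sets}

\begin{document}
\maketitle

\begin{abstract}
In its general form, the \emph{target discounted-sum problem} asks whether a weighted B\"uchi automaton has an accepting run whose discounted sum, for a rational discount factor $\lambda$, is a given rational number.

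We show that the problem is decidable whenever $\lambda\geq 1-\frac{1}{150n}$, where $n$ is the number of states, regardless of the weights and the target. Only the constant can be improved without settling open cases of the basic two-weight problem.

For the other discount factors with a nonintegral inverse, we describe the solvable targets by the growth rate of the number of partial sums. They either form a set of dimension below one or have positive measure, and one can decide which. If no growth rate lies between $1/\lambda$ and $1/\lambda^2$, we give a procedure that, under safety constraints, decides all targets outside a compact null set. A periodicity conjecture, which does not mention automata, implies that it decides all targets under all such $\omega$-regular constraints.

The two-weight problem for $\lambda<\frac12$ remains open.
\end{abstract}

\section{Introduction}

Boker, Henzinger, and Otop \cite{BHO} isolated a question that obstructs the exact analysis of many discounted systems: can a rational target be written as $\sum_{i\geq0}w(i)\lambda^i$, with each $w(i)$ taken from two given weights? This is the target discounted-sum problem (\TDS). The systems met in verification have many weights, and a control structure that restricts their order. They lead to the following extension, also introduced in \cite{BHO}, which we phrase with automata.

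\begin{definition}[\CGTDS]\label{def:CGTDS}
Given a rational $0<\lambda<1$, a rational target $t$, and a B\"uchi automaton whose transitions carry rational weights, \CGTDS asks whether some accepting run (a \emph{solution}) has weights $a_0,a_1,\ldots$ with $\sum_{i\geq0}a_i\lambda^i=t$. The constraint is a \emph{safety} constraint if all states are accepting. The case of a single accepting state is denoted by \GTDS.
\end{definition}

It is shown in \cite{BHO} that \CGTDS is decidable when $1/\lambda$ is an integer, and that the existence of an eventually-periodic solution is always decidable. \TDS is also solved there for $\lambda\geq\frac12$, and it is pointed out that this solution does not survive the addition of a constraint. Recently, Bertrand et al.\ \cite{BGRSV} computed the probability that a Markov chain hits the target exactly. They do so by proving that the solutions with infinitely many suffix sums have probability zero.

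These aperiodic solutions pose two separate difficulties. When partial sums are scarce, as for two weights and $\lambda=\frac25$, one expects that there are none, but no proof is known. When partial sums are plentiful, they do exist, and an algorithm needs a finite reason for answering ``yes''. This paper is about the second difficulty. We do not resolve the first.

Our first result is a full solution for discount factors close to one (Section~\ref{sec:Close}).

\begin{theorem}\label{thm:Close}
\CGTDS is decidable for automata with $n$ states and $\lambda\geq1-\frac{1}{150n}$. For safety constraints, it is decidable when $\lambda^n\geq\frac12$.
\end{theorem}

The second statement covers the exact-value problem of deterministic discounted-sum automata over infinite words. A cycle of $n$ states, with a choice between two weights at one step and weight $0$ elsewhere, is a \TDS instance with the factor $\lambda^n$. Thus the open cases of \TDS appear as soon as $\lambda<2^{-1/n}\approx1-\frac{0.69}{n}$.

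For general discount factors, let $\beta=1/\lambda$. To every strongly connected component $C$ of the automaton we attach the exponential \emph{growth rate} $\gamma_C$ of the number of its distinct partial sums. A component is \emph{accepting} if it has an accepting state.

\begin{theorem}\label{thm:Measure}
Suppose that $\beta$ is not an integer. If some accepting component has $\gamma_C>\beta$, then the solvable real targets have positive Lebesgue measure. Otherwise, they have Hausdorff dimension less than $1$. It is decidable which case holds.
\end{theorem}

\begin{theorem}\label{thm:Alg}
There is a procedure with the following properties for all instances in which $\beta$ is not an integer and no accepting component has $\beta<\gamma_C<\beta^2$.
\begin{enumerate}
\item For every such discount factor and safety constraint, it halts with the correct answer on all rational targets outside a compact set of Hausdorff dimension less than $1$.
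\item If Conjecture~\ref{conj} below holds, it halts with the correct answer on all these instances.
\end{enumerate}
\end{theorem}

The exceptional set in the first item contains only $o(H^2)$ rationals with denominator at most $H$, because such rationals are equidistributed. Conjecture~\ref{conj} is the expected answer to the first difficulty. The second item says that, outside the stated range of growth rates, many weights and constraints add no further obstacle.

\Paragraph{Related work}
Sets of $\beta$-expansions with deleted digits were studied by Keane, Smorodinsky, and Solomyak \cite{KSS}. Their size is tied to the absolute continuity of random discounted sums. For two equally likely weights, absolute continuity was proved by Solomyak \cite{Sol} for almost every $\lambda>\frac12$, by Shmerkin \cite{Shm14} outside a set of dimension zero, and by Varj\'u \cite{Var} for algebraic $\lambda$ very close to one. Cheng, Fang, Ma, and Zhang \cite{CFMZ,CFMZ2} have just settled the two-weight case for all rational $\lambda$, and for algebraic $\lambda$ outside the Salem case, with sharp $L^r$ thresholds.

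Theorems~\ref{thm:Measure} and~\ref{thm:Alg} need an $L^2$ density for arbitrarily many weights, which we prove in Section~\ref{sec:Density}. Like those authors, and following a method that goes back to Erd\H{o}s and Kahane (see \cite{PSS}), we count the places where a geometric progression is far from the integers. The splitting of a measure into a factor of full dimension and a factor with Fourier decay is taken from \cite{Shm14}. The certificates of Section~\ref{sec:Alg} are modeled on the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

\section{Gaps and Explorations}\label{sec:Gaps}

We write $\lambda=q/p$ in lowest terms. After scaling, the weights are integers. We assume that all states are reachable from the initial state $v_0$. A \emph{component} is a maximal strongly connected set of states that contains a cycle. The discounted sum of a finite or infinite path $P$ is its \emph{value} $\val(P)$, and $\Sol(v)$ is the set of values of accepting runs from $v$. For finite $P$, let
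\[\varphi_P(x)=\val(P)+\lambda^{|P|}x .\]

\Paragraph{Gaps}
As in \cite{BHO}, the \emph{gap} after $P$ is $\varphi_P^{-1}(t)$, the value that the rest of the run has to produce. Let $T$ be the largest absolute weight divided by $1-\lambda$. An infinite path has the value $t$ iff all its gaps lie in $[-T,T]$. If a solution has finitely many distinct gaps, then an accepting state recurs with the same gap, so there is an eventually-periodic solution.

\begin{conjecture}\label{conj}
Let $\lambda$ be rational. If a sequence over finitely many rational weights has a rational value and infinitely many distinct gaps, then its set of gaps has upper box dimension $1$.
\end{conjecture}

For the weights $0,1$ and $\lambda=\frac25$, this is a negative answer to the question whether a rational number has an aperiodic $0$-$1$ expansion in base $\frac52$. We use the conjecture only in the second item of Theorem~\ref{thm:Alg}.

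\Paragraph{The exploration procedure}
The procedure has two parameters: a set $Q^+$ of states, and for each $v\in Q^+$ a set $U_v\subseteq\Sol(v)$ whose rational points can be enumerated.
\begin{enumerate}
\item Answer ``yes'' if there is an eventually-periodic solution. This is decidable by \cite{BHO}.
\item Search breadth-first through the pairs (state, gap) in $Q^+\times[-T,T]$ that are reachable from $(v_0,t)$ within this set, visiting each pair once. In parallel, enumerate the sets $U_v$. Answer ``yes'' if a visited pair $(v,g)$ has $g\in U_v$, and ``no'' if the search ends before that.
\end{enumerate}
Call an infinite path from $v_0$ \emph{wild} if it has the value $t$, has infinitely many distinct gaps, and either
\begin{itemize}
\item[(a)] stays in $Q^+$ and never reaches a pair $(v,g)$ with $g\in U_v$, or
\item[(b)] is accepting and does not stay in $Q^+$.
\end{itemize}

\begin{lemma}\label{lem:Explore}
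If there is no wild path, the procedure halts with the correct answer.
\end{lemma}
\begin{proof}
The answer ``yes'' is always correct. If the procedure does not halt, K\"onig's Lemma gives a path of distinct pairs, which is of type (a). If it wrongly answers ``no'', then a solution exists, and by the first step it has infinitely many gaps. Since the search was finite, it is of type (b).
\end{proof}

\section{Discount Factors Close to One}\label{sec:Close}

For a state $v$ of a component $C$, let $I_v$ be the convex hull of the values of infinite paths from $v$ inside $C$. A path $P$ from $v$ to $v'$ in $C$ satisfies $\varphi_P(I_{v'})\subseteq I_v$, so $|I_v|\geq\lambda^{n-1}|I_{v'}|$. We call $C$ \emph{constant} if these intervals are points.

We show that in a non-constant component the gap can be steered anywhere. We use a theorem of Erd\H{o}s and Komornik \cite{EK}: if $1<b\leq2^{1/4}$ and $b$ is not the square root of the second Pisot number, then every $0<x<\frac1{b-1}$ has a $0$-$1$ expansion in base $b$ that contains every finite $0$-$1$ word. The excluded base is irrational.

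\begin{lemma}\label{lem:Mix}
Let $\lambda\geq1-\frac1{150n}$, and let $v,v'$ belong to a non-constant component. For every $g\in\inter I_v$ and every nonempty open $O\subseteq\Reals$, there is a nonempty path $P$ from $v$ to $v'$ with $g\in\varphi_P(O)$.
\end{lemma}
\begin{proof}
All paths in the proof lie in the component. Fix one of its states $u$. For every state $s$, fix a path $P_s$ from $s$ to $u$ and a path $P'_s$ from $u$ to $s$, both shorter than $n$, with $P_u$ empty. Let $J_0$ be the convex hull of the fixed points of $\varphi_\sigma$, over the loops $\sigma$ at $u$ of length between $1$ and $2n$.

Each of these maps moves a point $z\in J_0$ by at most $(1-\lambda^{2n})|J_0|\leq|J_0|/75$. For a transition $e$ from $s$ to $s'$, compare the loops $P'_seP_{s'}$ and $P'_sP_s$, the second of which may be empty. We get
\begin{equation}\label{eq:close}
|\varphi_{eP_{s'}}(z)-\varphi_{P_s}(z)|\leq\tfrac{2}{75}\lambda^{-n}|J_0|\qquad(z\in J_0).
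\end{equation}
If $J_0$ were a point $z$, then by \eqref{eq:close} every infinite path from $s$ would have the value $\varphi_{P_s}(z)$. Hence $|J_0|>0$.

\emph{Two loops of equal length.} Take two loops whose fixed points are the ends of $J_0$. Their maps have slopes at least $\frac{74}{75}$. They therefore have powers $\sigma_0,\sigma_1$ with slopes $1-\alpha_0$ and $1-\alpha_1$, where $\frac1{15}\leq\alpha_i\leq\frac2{25}$. The loops $\tau_0=\sigma_0\sigma_1$ and $\tau_1=\sigma_1\sigma_0$ have the common slope $\Lambda=(1-\alpha_0)(1-\alpha_1)>2^{-1/4}$. Their fixed points bound an interval $J\subseteq J_0$ with
\[|J|=\frac{\alpha_0\alpha_1}{1-\Lambda}|J_0|\geq\frac{|J_0|}{30}.\]
By \cite{EK}, every point of $\inter J$ is the value of a sequence over $\{\tau_0,\tau_1\}$ whose gaps at the ends of these loops are dense in $J$.

\emph{From $g$ to $J$.} Let $J_s=\varphi_{P_s}(\inter J)$. Apply \eqref{eq:close} to the midpoint of $J$. As $\frac2{75}<\frac{1}{30}\lambda^{2n}$, the intervals $\varphi_e(J_{s'})$ and $J_s$ intersect. Let $V$ be the union of the intervals $\varphi_P(\inter J)$ over all paths $P$ from $v$ to $u$. If $P=e_1\cdots e_m$ visits $s_0,\ldots,s_m$, then the intervals $\varphi_{e_1\cdots e_i}(J_{s_i})\subseteq V$ form a chain from $J_v$ to $\varphi_P(\inter J)$. So $V$ is an interval. Its closure contains the value of every infinite path from $v$, and hence $g\in V$.

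\emph{From $J$ to $O$.} We may assume that $O$ is bounded. The fixed point of $\varphi_{\tau_0\tau_1}$ is interior to $J$. So for large $m$ and $P'=(\tau_0\tau_1)^mP'_{v'}$, the open set $\varphi_{P'}(O)$ lies in $J$.

The required path first brings the gap into $\inter J$, then uses $\tau_0,\tau_1$ to bring it into $\varphi_{P'}(O)$, and ends with $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Close}]
Let $Q^+$ consist of the states from which a non-constant accepting component is reachable. Let $U_v=\inter I_v$, and $U_v=\emptyset$ if $v$ is on no cycle.

To see that $U_v\subseteq\Sol(v)$ for $v\in Q^+$, take a path $P$ from $v$ to an accepting state $u$ of a non-constant component. Lemma~\ref{lem:Mix}, with $v'=v$ and $O=\varphi_P(U_u)$, leads from every gap in $U_v$ to a gap in $U_u$. Repeated use of the lemma then returns infinitely often to $u$ with a gap in $U_u$.

Every infinite path eventually stays in one component, where its gaps lie in the intervals $I_v$. For a path of type (a) these gaps are endpoints, and for a path of type (b) the component is constant. In both cases there are finitely many gaps. So no path is wild, and Lemma~\ref{lem:Explore} applies.

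For a safety constraint with $\lambda^n\geq\frac12$, let $Q^+$ consist of all states, and keep the sets $U_v$. Each end of $I_v$ belongs to $\varphi_e(I_{v'})$ for some transition $e$ from $v$ to a state $v'$ of the component. These two subintervals have length at least $\lambda^n|I_v|$, so they cover $I_v$. Hence $I_v\subseteq\Sol(v)$, and again no path is wild.
\end{proof}

\section{Densities of Random Discounted Sums}\label{sec:Density}

This section involves no automata, and assumes that $q\geq2$. A finite set of integers is \emph{separated} for $\lambda$ if distinct words of equal length over it have distinct values. Integers that are pairwise incongruent modulo $p$ are separated, as one sees from the last position in which two words differ.

\begin{theorem}\label{thm:Density}
Let $\nu$ be a probability distribution on a separated set, with $\sum_a\nu(a)^2<\lambda$. If $d_0,d_1,\ldots$ are independent with distribution $\nu$, then $\sum_jd_j\lambda^j$ has a density in $L^2(\Reals)$.
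\end{theorem}

For two weights this is contained in \cite{CFMZ}. We rely on two published results.

\begin{itemize}
\item \emph{Shmerkin's theorem} \cite{Shm19}. If distinct words of length $n$ have values that are at least exponentially far apart, then the $L^2$ dimension of the random sum $X$ is $\min\{1,\log\sum_a\nu(a)^2/\log\lambda\}$. Under the assumptions of Theorem~\ref{thm:Density}, distinct values differ by at least $p^{-n}$, so the dimension is $1$. Equivalently, the density $f_n$ of $X+\lambda^nY$, with $Y$ independent and uniform in $[0,1]$, satisfies
\begin{equation}\label{eq:flat}
\|f_n\|_2\leq e^{o(n)}.
\end{equation}
\item \emph{Evertse's inequality} \cite[Theorem 2]{Eve}, a consequence of the Subspace Theorem. Let $\varpi$ be a prime divisor of $q$, and let $x^*$ be the largest divisor of $x$ coprime to $pq$. For all $R$ and $\eps>0$ there is $c'>0$ such that integers $x_1,\ldots,x_R$ with no vanishing nonempty subsum satisfy
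\begin{equation}\label{eq:eve}
\Big(\prod_kx_k^*\Big)\Big|\sum_kx_k\Big|_\varpi\geq c'\,\max_k|x_k|_\varpi\cdot\big(\max_k|x_k|\big)^{-\eps}.
\end{equation}
\end{itemize}

We estimate the Fourier transform. Most frequencies are damped by a few of the summands $d_j\lambda^j$. We cover the remaining frequencies by a small number of structured families (Lemma~\ref{lem:Containers}), and bound the contribution of each family (Lemma~\ref{lem:Local}).

\Paragraph{Defects}
Let $\delta=1/(p+q)$. For a real $\xi$, let $m_j$ be an integer nearest to $\lambda^j\xi$, and put $t_j(\xi)=|\lambda^j\xi-m_j|$. The functions $t_j$ are even and subadditive. A position $j$ is a \emph{defect} of $\xi$ if $t_j(\xi)\geq\delta$. We write $W_I(\xi)=\sum_{j\in I}t_j(\xi)$ and $W_N=W_{[0,N)}$. Intervals of positions are intervals of integers.

The integer $e_j=qm_j-pm_{j+1}$ has $|e_j|\leq qt_j+pt_{j+1}$. Therefore,
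\begin{equation}\label{eq:run}
\text{if $j$ and $j+1$ are not defects, then $m_{j+1}=\lambda m_j$ and $t_{j+1}=\lambda t_j$.}
\end{equation}
Summing geometric series shows that $\xi$ has at least $(1-\lambda)W_N(\xi)-1$ defects in $[0,N)$.

\begin{lemma}\label{lem:Window}
Let $c=1/(16\log_2p)$. For every integer $b\geq1/c$, the following holds for all large multiples $\ell$ of $b$. Divide $[0,2\ell)$ into $2b$ cells of length $\ell/b$. If $\beta^\ell<|\xi|\leq\beta^{2\ell}$, then more than $cb$ cells contain a defect of $\xi$.
\end{lemma}
\begin{proof}
Assume otherwise. We have $m_j=0$ for $j\geq2\ell+O(1)$, and $\sum_je_j\beta^j=qm_0$. By \eqref{eq:run}, the nonzero $e_j$ lie in at most $cb+1\leq2cb$ disjoint intervals $[a,a+h]$ with $h\leq\ell/b$. Such an interval contributes a term $y=\beta^au/q^h$, where $u$ is an integer and $|u|\leq p^{2\ell/b}\leq2^{\ell/8}$.

Delete vanishing subsums until none is left. As $|qm_0|\geq\beta^\ell$, some remaining term has $a\geq\ell-\ell/b-O(1)\geq3\ell/4$. This term has $|y|_\varpi\geq2^a/|u|\geq2^{\ell/2}$, whereas $|qm_0|_\varpi\leq1$.

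The numbers $x=q^{3\ell}y$ are integers of size at most $p^{3\ell}$, and $\prod x^*\leq\prod|u|\leq p^{4c\ell}=2^{\ell/4}$. Now \eqref{eq:eve} with $\eps=c$ gives $2^{-\ell/4}\geq c'2^{-3\ell/16}$, which fails for large $\ell$.
\end{proof}

Let $\beta^{N-1}\leq|\xi|\leq\beta^N$, and apply the lemma to $\lambda^{N-2\ell}\xi$ for the large powers $\ell\leq N/2$ of $2b$. Each of the disjoint intervals $[N-2\ell,N-\ell/b)$ has more than $cb-1$ defects. Since $b$ is arbitrary,
\begin{equation}\label{eq:superlog}
w_N:=\min\{W_N(\xi):\beta^{N-1}\leq|\xi|\leq\beta^N\}\quad\text{satisfies}\quad w_N/\log N\to\infty .
\end{equation}

\Paragraph{Counting frequencies with few defects}
Think of determining $\xi$ to the precisions $\beta^N,\beta^{N-1},\ldots,1$ in turn. The next lemma says that, after a short piece of advice, new information is needed only at a few positions. This holds even for sums of several frequencies.

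\begin{lemma}\label{lem:Classes}
For all $K\geq1$ and $\eta>0$ there is $C$ such that, for $N\geq2$ and $w\geq1$, the reals with $W_N\leq w$ can be partitioned into at most $N^Ce^{\eta w}$ classes. Each class has a set $D\subseteq[0,N)$ such that:
\begin{enumerate}
\item $|D|\leq Cw$, and $D$ is a union of at most $3w$ intervals.
\item Let $\zeta$ be a signed sum of at most $2K$ members of the class, and let $[a,a')$ be a maximal interval of $[0,N)\setminus D$. If $|\zeta|\leq\beta^{a'}$, then $|\zeta|\leq\beta^a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a large $r$, let $b=\lceil2Kr/c\rceil$, and let $L$ be a multiple of $b$ from which on Lemma~\ref{lem:Window} holds. A \emph{block} of level $i\geq0$ is an interval $[k\ell,(k+1)\ell)$ that meets $[0,N)$, where $\ell=Lb^i$. Its \emph{window} is $[(k-1)\ell,(k+1)\ell)$, divided into $2b$ cells. Up to the first level with $\ell\geq N$, the blocks form a tree of degree at most $b$.

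Let $A(\xi)=\{j<N:t_j(\xi)\geq\delta/(2K)\}$, so that $|A(\xi)|\leq2Kw/\delta$. A block is \emph{crowded} if $A(\xi)$ meets more than $r$ cells of its window. We claim that there are at most $16|A(\xi)|/(r-1)$ crowded blocks.

Indeed, let two consecutive elements of $A(\xi)$ at distance $x$ pay $\min(1,xb/\ell)$ to each window of length $2\ell$ that contains both. Looking at every second occupied cell shows that a crowded block receives at least $(r-1)/2$. A pair pays at most two windows per level, and only when $\ell\geq x/2$, so it pays at most $8$ in total. This proves the claim.

Mark the crowded blocks, and also those whose windows are not contained in $[0,N)$. There are at most two of the latter per level, and the root is among them. The class of $\xi$ is the tree of blocks that are marked along with all their ancestors. It has at most
\[x=\frac{32Kw}{\delta(r-1)}+O(\log N)\]
nodes. Encoding a depth-first traversal shows that there are at most $(b+1)^{2x}$ such trees. For large $r$, this is at most $N^Ce^{\eta w}$, and there are at most $w+2$ nodes of level $0$. Let $D$ be the part of $[0,N)$ covered by these nodes. This gives the first item.

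The rest of $[0,N)$ is partitioned into the children of tree nodes that are not in the tree. Such a block $[a,a+\ell)$ is unmarked for every member of the class. Every defect of $\zeta$ in its window belongs to $A(\xi)$ for one of the summands $\xi$, so these defects meet at most $2Kr\leq cb$ cells. By Lemma~\ref{lem:Window} for $\lambda^{a-\ell}\zeta$, the bound $|\zeta|\leq\beta^{a+\ell}$ implies $|\zeta|\leq\beta^a$. Chaining over consecutive blocks gives the second item.
\end{proof}

\begin{lemma}\label{lem:Count}
There is $C_0=C_0(\lambda)$ such that, for $0\leq a<a'$, every set of reals of diameter at most $\beta^{a'}$ on which $W_{[a,a')}\leq w$ splits into at most $e^{C_0(w+1)}$ sets of diameter at most $\beta^a$.
\end{lemma}
\begin{proof}
Rescale by $\lambda^a$ and subtract one member. Then $|\xi|\leq\beta^N$ and $W_N(\xi)\leq2w$ on the set, where $N=a'-a$. By \eqref{eq:superlog}, we may decrease $N$ so that $\log N=O(w+1)$. The case $N<2$ is trivial.

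Apply Lemma~\ref{lem:Classes} with $K=\eta=1$ and the bound $2w+1$. Split each class by sign, and reduce the diameter from $\beta^N$ to $1$. A position in $D$ multiplies the number of sets by at most $\lceil\beta\rceil$, and a maximal interval outside $D$ requires no splitting.
\end{proof}

We next put the defect sets into a few small \emph{containers}. The term is borrowed from extremal combinatorics \cite{BMS}. The idea is that there are few sums of $K$ frequencies, while a sum reveals the defects of all its summands.

\begin{lemma}\label{lem:Containers}
For every $\eta>0$ there is $C$ such that, for $N\geq2$ and $w\geq C\log N$, there is a family of at most $e^{\eta w}$ subsets of $[0,N)$, each of size at most $Cw$, with the following property. If $|\xi|\leq\beta^N$ and $W_N(\xi)\leq w$, then one of the sets contains all defects of $\xi$ in $[0,N)$.
\end{lemma}
\begin{proof}
\emph{Few sums.} We choose $M$ and $K_1,\ldots,K_M$ below. For each $i$, apply Lemma~\ref{lem:Classes} with $K_i$ and $\eta/M$, getting a constant $C_i$ and, for every $\xi$, a set $D_i$. For some $i$, the sets $D=D_i$ and $D'=D_1\cup\dots\cup D_{i-1}$ satisfy $W_{D\setminus D'}(\xi)\leq w/M$. Group the frequencies by their $M$ classes and by this $i$. There are at most $N^{O(1)}e^{\eta w}$ groups. Fix one, and let $K=K_i$.

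Consider the sums of $K$ members of the group. The set $D\setminus D'$ has at most $\iota=3w+|D'|$ maximal intervals $I$. Split the sums by the numbers $\lceil W_I\rceil$. These total at most $Kw/M+\iota$, so there are at most $2^{Kw/M+2\iota}$ possibilities. Split further into $2K$ sets of diameter at most $\beta^N$, and reduce the diameter as before:
\begin{itemize}
\item a maximal interval outside $D$ requires no splitting;
\item a position in $D\cap D'$ costs a factor $\lceil\beta\rceil$;
\item a maximal interval of $D\setminus D'$ is handled by Lemma~\ref{lem:Count}.
\end{itemize}
In this way the sums are split into at most $2K\exp\big(C'(Kw/M+w+|D'|)\big)$ sets of diameter at most $\delta/4$, where $C'$ depends only on $\lambda$. Choose $M\geq C'/\eta$. Then choose $K_1,K_2,\ldots$ successively, so that
\[\log(2K_i)+C'(1+C_1+\dots+C_{i-1})\leq\eta K_i .\]
The number of sets is now at most $e^{2\eta Kw}$. Pick a representative in each.

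\emph{One popular container.} Let $\mathcal Y$ be any nonempty family of defect sets of members of the group. Choose one frequency for each set, and draw $\xi_1,\ldots,\xi_K$ independently and uniformly from these. Let $\sigma$ be the representative of their sum. With $A(\xi)$ as in the proof of Lemma~\ref{lem:Classes}, let $r_j=\Pr[j\in A(\xi_1)]$, so that $\sum_jr_j\leq2Kw/\delta$.

For a small $\theta>0$, let $Z$ be the random set of positions $j$ with $r_j\leq\theta$ that lie in at least two of the sets $A(\xi_k)$. Put
\[S=\{j<N:r_j>\theta\}\ \cup\ Z\ \cup\ \{j<N:t_j(\sigma)\geq\delta/4\}.\]
Then $|S|=O_{K,\theta}(w)$. Moreover, $S$ contains all defects of all the $\xi_k$. Indeed, at a defect outside the first two sets, the other summands contribute less than $\delta/2$ together.

The entropy of an event of probability $x$ is at most $2x^{3/4}$, and $\Pr[j\in Z]\leq K^2r_j^2$. Hence $H(Z)\leq2K^{3/2}\theta^{1/2}\sum_jr_j\leq\eta Kw$ for small $\theta$, and $H(S)\leq H(\sigma)+H(Z)\leq3\eta Kw$. Let $\phi$ be the largest fraction of $\mathcal Y$ contained in one value of $S$. Then
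\[K\log|\mathcal Y|=H(\xi_1,\ldots,\xi_K)\leq H(S)+K\log(\phi|\mathcal Y|),\]
so $\phi\geq e^{-3\eta w}$.

There are at most $2^N$ defect sets, so a greedy choice covers the group by at most $2Ne^{3\eta w}$ containers. Over all groups we use $N^{O(1)}e^{4\eta w}\leq e^{5\eta w}$ containers. It remains to rename $\eta$.
\end{proof}

\Paragraph{The contribution of one container}
Let $X=\sum_jd_j\lambda^j$ have bounded, independent, identically distributed integer digits, and suppose that \eqref{eq:flat} holds. Let $\mu$ be its distribution. We improve the loss $e^{o(n)}$ of \eqref{eq:flat} to $e^{o(|S|)}$, for test functions that essentially depend only on the digits in a set $S$. The argument multiplies many shifted copies of one test function.

Let $L_{a,b}=\sum_{a\leq j<b}\Z\lambda^j$, and note that $L_{0,m}=p^{1-m}\Z$. For $S\subseteq[0,n)$, a positive function $G$ on $\Reals$ is \emph{$(S,n)$-regular} if
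\[|\log G(x+u)-\log G(x)|\leq\beta^a|u|\quad\text{for all }x\]
in each of the following cases: $a=n$ and $u\in\Reals$; or $[a,b)\subseteq[0,n)\setminus S$ and $u\in L_{a,b}$.

\begin{lemma}\label{lem:Piece}
For all $\theta,\eta>0$ there is $C$ such that, if $0<\theta n\leq m\leq n$, $S\subseteq[m,n)$, and $G$ is $(S,n)$-regular, then $\Ex\,G(X)\leq Ce^{\eta|S|}\big(\int_0^1G^2\big)^{1/2}$.
\end{lemma}
\begin{proof}
Normalize the integral to $1$. For bounded $n$ the claim follows from regularity, so let $n$ be large. Implicit constants in this proof depend only on $\lambda$ and on the digits.

Take an interval of integers $A\subseteq[-B,B]$ that contains $0$ and the digits of $X$, with $|A|$ divisible by $p$. Let $X'$ be the discounted sum of independent uniform digits from $A$. For an integer $k\neq0$, the first nonintegral number $k\lambda^j$ lies in $\frac1p\Z$, so the Fourier transform of $X'$ vanishes at $k$. Thus $X'$ is uniform modulo $1$, and has a density bounded by $1$.

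For integers $0\leq a\leq m/2$, let $G_a(y)=G(\lambda^ay)$. Regularity gives:
\begin{enumerate}
\item[(i)] $G_a$ changes by a bounded factor under a translation of size at most $\lambda^n$, and under a bounded integer translation.
\item[(ii)] The integral of $G_a^2$ over a fixed bounded interval is $O(1)$. Indeed, the integrals of $G^2$ over the cells of $p^{1-m}\Z$ in a bounded range are comparable, and $\lambda^a\geq p^{1-m}$.
\end{enumerate}
Let $S^+=S+[0,R]$, for a large $R$. For a digit sequence $d$, put $F_a(d)=G\big(\sum_{j\in S^+}d_{j-a}\lambda^j\big)$. If the digits lie in $[-3B,3B]$, then
\begin{equation}\label{eq:junta}
|\log G_a(\val(d))-\log F_a(d)|\leq E,\qquad\text{where }E=O(1+\lambda^R|S|).
\end{equation}
To see this, erase the digits outside $S^+$. The first maximal interval of $[0,n)\setminus S$ and the positions from $n$ on cost $O(1)$. Each of the other maximal intervals costs $O(\lambda^R)$, as its first $R$ positions are not erased.

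For a small $\eps>0$, draw $k=\lceil\eps m/(|S^+|+1)\rceil$ independent uniform shifts $a_i\in[0,m/2]$. Let $O_i$ be the set of positions of $S^+-a_i$ that also lie in $S^+-a_j$ for some $j\neq i$. Its expected size is at most $2(k-1)|S^+|^2/m\leq2\eps|S^+|$. Fix shifts with $\sum_i|O_i|\leq2\eps k|S^+|$.

Let $\tilde G_i(y)$ be the maximum of $G_{a_i}(y+\val(v))$ over the integer sequences $v$ that vanish outside $O_i$ and have entries in $[-2B,2B]$. Let $F_i^-(d)$ and $F_i^+(d)$ be the maxima of $F_{a_i}$ over all ways of resetting the digits of $d$ in $O_i$ to integers in $[-B,B]$ and in $[-3B,3B]$, respectively. For $d\in A^\omega$, \eqref{eq:junta} gives
\[e^{-E}F_i^-(d)\leq\tilde G_i(\val(d))\leq e^EF_i^+(d).\]
For different $i$, the functions $F_i^\pm$ depend on disjoint sets of digits. Since $F_{a_i}$ and $F_0$ have the same distribution,
\begin{equation}\label{eq:lower}
\Ex\prod_i\tilde G_i(X)\geq\big(e^{-2E}\,\Ex\,G(X)\big)^k .
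\end{equation}

Now take the uniform digits, and bound $(F_i^+)^2$ by the sum over the resettings $v$. The digits in $O_i$ all vanish with probability $|A|^{-|O_i|}$. So each term has expectation at most $|A|^{|O_i|}e^{2E}\,\Ex\,G_{a_i}(X'+\val(v))^2$. By (ii), $\Ex(F_i^+)^2\leq e^{2E+O(1+|O_i|)}$. By (i), the Cauchy--Schwarz inequality, and the uniformity of $X'$ modulo $1$,
\[\Ex\prod_i\tilde G_i(X)\leq e^{O(k)}\|f_n\|_2\Big(\Ex\prod_i\tilde G_i(X')^2\Big)^{1/2}\leq\|f_n\|_2\,e^{2kE+O(k+\eps k|S^+|)}.\]
Comparing with \eqref{eq:lower}, we get
\[\log\Ex\,G(X)\leq O\big(1+\lambda^R|S|+\eps|S^+|\big)+(|S^+|+1)\frac{\max(0,\log\|f_n\|_2)}{\eps\theta n}.\]
Recall that $|S^+|\leq(R+1)|S|$. Choose $R$ large, then $\eps$ small, and finally use \eqref{eq:flat}.
\end{proof}

\begin{lemma}\label{lem:Local}
For every $\eta>0$ there is $C$ such that the following holds for $N\geq2$ and $S\subseteq[0,N)$. The integral of $|\hat\mu|^2$, over those $|\xi|\leq\beta^N$ whose defects in $[0,N)$ lie in $S$, is at most $N^Ce^{\eta|S|}$.
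\end{lemma}
\begin{proof}
\emph{Adding noise outside $S$.} Let $\kappa(x)=1/(\pi(1+x^2))$ and $\kappa_n(x)=\beta^n\kappa(\beta^nx)$. The function $\log\kappa$ is $1$-Lipschitz, and this property is preserved by convolution with a probability measure. Let $\rho$ be the convolution of $\kappa$ with a Fej\'er kernel, such that $\hat\rho(x)=\max(0,1-|x|/\delta)\,e^{-2\pi|x|}$. By Poisson summation, $(\rho(k))_{k\in\Z}$ is a probability distribution. Let $z_j$ be independent with this distribution, and let $\Gamma_S$ be the distribution of $\sum_{j\in[0,N)\setminus S}z_j\lambda^j$. Then
\[\hat\Gamma_S(\xi)=\prod_{j\in[0,N)\setminus S}\hat\rho(t_j(\xi)).\]

The Fourier transform of $\sum_{j<m}z_j\lambda^j$ has period $p^{m-1}$. By \eqref{eq:run}, it vanishes unless $\xi$ is within $\delta$ of $p^{m-1}\Z$, and on $(-\delta,\delta)$ it equals $\prod_{j<m}\hat\rho(\lambda^j\xi)$. By Fourier inversion, the masses of this sum on $L_{0,m}$ are proportional to the values of a density that has $\kappa$ as a convolution factor. Their logarithm is thus $1$-Lipschitz. Rescaling to the intervals outside $S$, we find that $G=g*\Gamma_S*\kappa_N$ is $(S,N)$-regular, for every $g\geq0$ with $\|g\|_2=1$.

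\emph{An $L^2$ bound.} We claim that for every $\eta>0$,
\begin{equation}\label{eq:norm}
\|\mu*\Gamma_S*\kappa_N\|_2\leq N^{O_\eta(1)}e^{2\eta|S|}.
\end{equation}
Take a large $M$, and let $n_0=N$. As long as $n_i\geq8M$, the range $[n_i/4,n_i/2)$ contains $M$ disjoint intervals of length $\lfloor n_i/(8M)\rfloor$. Choose one with the fewest elements of $S$, and let $n_{i+1}$ be its left end. The ranges are disjoint, so the chosen intervals hold at most $|S|/M$ elements of $S$. Deleting these gives a set $S'$ with $\Gamma_S\leq\rho(0)^{-|S|/M}\Gamma_{S'}$. For large $M$ the factor is at most $e^{\eta|S|}$, so we may work with $S'$.

By duality, it suffices to bound $\Ex\,G_0(X)$ for $G_0=g*\Gamma_{S'}*\kappa_N$. Define $G_{i+1}=(G_i^2*\kappa_{n_{i+1}})^{1/2}$. Each $G_i$ is $(S'\cap[0,n_i),n_i)$-regular, and $\|G_i\|_2\leq1$. Apply Lemma~\ref{lem:Piece} to $y\mapsto G_i(x+\lambda^{n_{i+1}}y)$, with $\theta=1/(16M)$. The digits from $n_i$ on change $G_i$ only by a bounded factor, so for all $x$,
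\[\Ex\,G_i\Big(x+\sum_{n_{i+1}\leq j<n_i}d_j\lambda^j\Big)\leq O_\eta(1)\,e^{\eta|S\cap[n_{i+1},n_i)|}\,G_{i+1}(x).\]
There are at most $\log_2N$ steps. The last $G_i$ has $n_i<8M$, so it is bounded by a constant. This proves \eqref{eq:norm}.

\emph{Conclusion.} Let $S^+$ be the part of $(S\cup\{-1\})+[0,R]$ in $[0,N)$. If the defects of $\xi$ lie in $S$, then \eqref{eq:run} gives $\hat\Gamma_{S^+}(\xi)\geq\exp(-O(\lambda^R(|S|+1)))$ for large $R$. Also, $\hat\kappa_N(\xi)\geq e^{-2\pi}$ for $|\xi|\leq\beta^N$. Choose $R$ large, and apply Plancherel's identity and \eqref{eq:norm} to $S^+$, with $\eta/(8(R+1))$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Density}]
After an affine change, the support of $\nu$ contains $0$ and generates $\Z$. Take $k\geq3$ with $(\sum_a\nu(a)^2)^{k-2}<\lambda^k$. Group the digits in blocks of $k$, and scale by $p^{k-1}$. The discount factor becomes $\lambda^k$, and a new digit is $\sum_{i<k}d_iq^ip^{k-1-i}$. Split it into the terms with $0<i<k-1$ and the two outer terms. The distribution of the sum splits accordingly as $\mu*\mu'$. From now on, $\lambda,p,q$ denote $\lambda^k,p^k,q^k$.

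The digits of $\mu$ satisfy the assumptions of the theorem, so \eqref{eq:flat} holds for $\mu$. The digits of $\mu'$ include $0$ and generate $\Z$, so their Fourier transform has modulus less than $1$ off the integers. Each defect therefore contributes a fixed factor less than $1$, and $|\hat\mu'(\xi)|^2=O(e^{-c_1W_N(\xi)})$ for some $c_1>0$.

Let $N$ be large, and let $w=2^iw_N$ for some $i\geq0$. By \eqref{eq:superlog}, Lemma~\ref{lem:Containers} applies to the bound $2w$ with $\eta=c_1/8$. It gives at most $e^{2\eta w}$ containers of size at most $2Cw$. Apply Lemma~\ref{lem:Local} to each, with $\eta/C$. The frequencies $|\xi|\leq\beta^N$ with $w\leq W_N(\xi)\leq2w$ thus contribute at most $N^{O(1)}e^{-c_1w/2}$ to $\int|\hat\mu\hat\mu'|^2$.

Summing over $i$ and using \eqref{eq:superlog} again, the range $\beta^{N-1}\leq|\xi|\leq\beta^N$ contributes at most $N^{-2}$. Hence $\hat\mu\hat\mu'\in L^2$.
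\end{proof}

\section{General Discount Factors -- Analysis and Results}\label{sec:Alg}

We return to automata, still assuming that $q\geq2$.

\Paragraph{Growth rates}
Let $N_C(k)$ be the number of distinct values of paths of length $k$ inside a component $C$. This sequence is submultiplicative, and we define $\gamma_C=\lim_kN_C(k)^{1/k}$.

\begin{lemma}\label{lem:Growth}
The growth rate $\gamma_C$ is a computable algebraic integer, and so differs from $\beta$ and $\beta^2$. Moreover:
\begin{enumerate}
\item If $\gamma_C<\beta$, the values of the infinite paths inside $C$ have upper box dimension less than $1$.
\item If $\gamma_C>\beta^i$, for $i\in\{1,2\}$, then every state of $C$ has more than $\beta^{ik}$ loops of some common length $k$, whose values times $p^{k-1}$ are pairwise incongruent modulo $p^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider two finite paths of equal length and equal value. At every position, the difference between the values of their suffixes lies in $\Z[1/p]$. Computing it from the prefixes shows that it also lies in $\Z[1/q]$. It is thus an integer in $[-2T,2T]$, and so a finite automaton recognizes these pairs of paths.

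Hence the lexicographically least paths of each length and value form an effectively regular language. Its growth rate is $\gamma_C$, and is the spectral radius of the transition matrix of a trim deterministic automaton.

For the first item, the values are covered by $N_C(k)$ intervals of length $2T\lambda^k$.

For the second, some pair of endpoints accounts for at least $N_C(k')/n^2$ values of paths of length $k'$. Extend these paths to loops by a fixed prefix and a fixed suffix, getting a length $k\leq k'+2n$. Their values times $p^{k-1}$ are integers of size at most $Tp^{k-1}$, so a residue class modulo $p^k$ holds at most $2T+1$ of them. Take $k'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Measure}]
If an accepting component has $\gamma_C>\beta$, take the loops of Lemma~\ref{lem:Growth} at an accepting state $u$. Theorem~\ref{thm:Density} applies to their uniform distribution, with the factor $\lambda^k$. So $\Sol(u)$ has positive measure, and $\Sol(v_0)$ contains an affine copy of it.

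Otherwise, all accepting components have $\gamma_C<\beta$. Then $\Sol(v_0)$ is covered by countably many affine copies of finitely many sets of dimension less than $1$. The cases are told apart by computing the growth rates.
\end{proof}

\Paragraph{Certificates}
A \emph{certificate} at an accepting state $u$ consists of a nonempty finite union $R$ of nondegenerate compact intervals with rational endpoints, and a finite set $\Pi$ of nonempty loops at $u$, such that
\[R\subseteq\bigcup_{P\in\Pi}\varphi_P(R).\]
This inclusion is decidable. It allows a run to keep its gap in $R$ while returning to $u$ forever, so $R\subseteq\Sol(u)$.

\begin{lemma}\label{lem:Cert}
Every accepting state of a component with $\gamma_C>\beta^2$ has a certificate.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of more than $\beta^{2k}$ loops given by Lemma~\ref{lem:Growth}, and let $\Lambda=\lambda^k$. Consider the value of an infinite sequence of independent uniform loops from $\mathcal L$. As in \cite{Sol}, we separate the even and the odd places. By Theorem~\ref{thm:Density} for the factor $\Lambda^2$, each of the two parts has an $L^2$ density. The value therefore has a continuous density $f$, which vanishes outside $[-T,T]$. For all $x$ and $m$,
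\[f(x)=(|\mathcal L|\Lambda)^{-m}\sum_{P\in\mathcal L^m}f(\varphi_P^{-1}(x)).\]
If the term of $P$ is nonzero, all continuations of $P$ have values within $2T\Lambda^m$ of $x$. So the number of nonzero terms is at most $(|\mathcal L|\Lambda)^m\cdot4T(f(x)+o(1))$, as $m\to\infty$. It follows that whenever $f(x)>0$, some nonempty loop $P$ has $f(\varphi_P^{-1}(x))>\frac1{5T}$.

The set $\{f\geq\frac1{5T}\}$ is thus nonempty, and it is compact. Choose a finite union $R\subseteq\{f>0\}$ of rational compact intervals that contains it in its interior. The open sets $\varphi_P(\inter R)$ cover $R$, and by compactness finitely many suffice.
\end{proof}

\begin{example}
Consider \GTDS with $\lambda=\frac9{19}$ and the weights $0,1,21,21^2,21^3$. In every subset of at least two weights, the largest difference between neighbors is more than $\frac{\lambda}{1-\lambda}=\frac9{10}$ of the range. So the covering criterion of \cite{BHO} applies to none of them. Yet the weights are incongruent modulo $19$, and the growth rate is $5>\beta^2$. Hence there is a whole interval of solvable targets, and a search for certificates finds one.
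\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:Alg}]
Let $Q^+$ consist of the states from which an accepting component with $\gamma_C>\beta^2$ is reachable. It is computable by Lemma~\ref{lem:Growth}. Let $U_v$ be the union of the sets $\varphi_P(\inter R)$, over all certificates $(R,\Pi)$ at states $u\in Q^+$ and all paths $P$ from $v$ to $u$. These open sets consist of solvable targets, and their rational points can be enumerated. We run the procedure of Section~\ref{sec:Gaps}.

For $v\in Q^+$, let $Z_v$ be the set of values outside $U_v$ of infinite paths from $v$ that stay in $Q^+$. We claim that $Z_v$ has upper box dimension less than $1$. By Lemma~\ref{lem:Cert}, we can fix a bounded open interval in $U_{v'}$ for each $v'\in Q^+$. Let $x\in Z_v$, and let $P$ be the prefix of length $m$ of a corresponding path, ending in $v'$. Then $\varphi_P(U_{v'})\subseteq U_v$. So there is an interval of length $\Omega(\lambda^m)$ that is disjoint from $Z_v$ and lies within distance $O(\lambda^m)$ of $x$, with constants independent of $x$ and $m$. That is, $Z_v$ is porous, which implies the claim.

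Let $Z'$ be the set of values of infinite paths inside accepting components that are disjoint from $Q^+$. By assumption these components have $\gamma_C<\beta$, so $Z'$ also has upper box dimension less than $1$.

The gaps of a wild path of type (a) lie in $\bigcup_vZ_v$. All but finitely many gaps of a wild path of type (b) lie in $Z'$. Conjecture~\ref{conj} excludes both, so Lemma~\ref{lem:Explore} gives the second item.

For a safety constraint, $\Sol(v_0)$ is compact, and so is $\Sol(v_0)\setminus U_{v_0}$. The latter set is covered by $\bigcup_vZ_v$ and countably many affine copies of $Z'$, so its Hausdorff dimension is less than $1$. Let $t$ be outside it. If $t\in U_{v_0}$, then $t$ has a solution that stays in $Q^+$. Either this solution has finitely many gaps and the first step answers ``yes'', or the search continues until $t$ is enumerated. If $t\notin\Sol(v_0)$, then no path has the value $t$, and Lemma~\ref{lem:Explore} applies.
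\end{proof}

\section{Conclusions}

We decided the target discounted-sum problem, with arbitrary weights and $\omega$-regular constraints, for all discount factors within $\frac1{150n}$ of one. For all rational discount factors with a nonintegral inverse, a computable growth rate determines whether the solvable targets have positive measure. Above $\beta^2$, it also guarantees finite certificates for whole intervals of targets.

Two questions separate these results from a full solution. The first is Conjecture~\ref{conj}, which is open already for two weights and $\lambda=\frac25$. The second is whether Lemma~\ref{lem:Cert} holds for every $\gamma_C>\beta$. By the proof of Theorem~\ref{thm:Alg}, positive answers to both would make \CGTDS decidable on all instances.

\end{document}
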